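\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Adjacency and distance labels \\ for chordal bipartite and strongly chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A labeling scheme stores a graph at its vertices, so that a query about two vertices is answered from their two labels. J.~Spinrad showed that there are $2^{\Theta(n\log^2 n)}$ chordal bipartite graphs on $n$ vertices, and likewise for strongly chordal graphs, so adjacency labels for these classes need $\Omega(\log^2 n)$ bits. We solve the problem of attaining this bound. We also show that $O(\log^2 n)$ bits suffice to determine exact distances. The proofs adapt the row and column codes which Hafeez, Marcus, Ormsby, and Osorno introduced for saturated transfer systems: every $\Gamma$-free matrix is a union of matrices described by such codes, with $O(\log n)$ of them meeting any row or column.
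\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal C$ be a class of finite graphs. The adjacency labeling schemes of S.~Kannan, M.~Naor, and S.~Rudich \cite{KNR} give each vertex of a graph in $\mathcal C$ a short binary string, in such a way that two strings determine whether their vertices are adjacent. D.~Peleg \cite{Pel} asked that they determine the distance as well. If $\mathcal C$ contains $2^{F(n)}$ graphs on a given set of $n$ vertices, then labels need about $F(n)/n$ bits. H.~Hatami and P.~Hatami \cite{HH} proved that this counting bound can be far from the truth, even for hereditary classes. Whether it is attained must therefore be decided from the structure of the class.

A bipartite graph is \emph{chordal bipartite} if it has no induced cycle of length at least six. These are the graphs of totally balanced matrices, and the \emph{strongly chordal} graphs are their non-bipartite counterparts (see Theorem~\ref{farber}). For both classes J.~Spinrad \cite{Spi95} proved that $F(n)=\Theta(n\log^2 n)$. His encoding is global, and does not distribute among the vertices in any evident way. We are left with two questions:
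\begin{enumerate}[(1)]
\item Do these classes have adjacency labels of $O(\log^2 n)$ bits?
\item How many more bits are needed to determine distances?
\end{enumerate}
The first goes back to Spinrad's book \cite{Spi03}. The best earlier bound we know is $O(\sqrt n\log n)$. It follows from N.~Alon's scheme for classes with a polynomial shatter function \cite{Alo} and R.~Anstee's quadratic bound on the number of distinct rows of a totally balanced matrix \cite{Ans}. For the second question, optimal schemes are known in subclasses: trees need $\Theta(\log^2 n)$ bits \cite{Pel,GPPR}, and interval graphs need $\Theta(\log n)$ bits \cite{GP}.

We answer both questions up to a constant factor. All logarithms are to base $2$.

\begin{theorem}[see Theorem~\ref{adjacency} and Proposition~\ref{lower}]
Chordal bipartite graphs on $n$ vertices have adjacency labels of $4\log^2 n+O(\log n)$ bits. For both chordal bipartite and strongly chordal graphs, the optimal length of adjacency labels is $\Theta(\log^2 n)$.
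\end{theorem}

\begin{theorem}[see Theorem~\ref{distance} and Corollary~\ref{strong distance}]
Chordal bipartite and strongly chordal graphs on $n$ vertices have exact distance labels of $O(\log^2 n)$ bits, which can be decoded with $O(\log n)$ word operations. This length is optimal.
\end{theorem}

Thus distances in these graphs cost no more, up to a constant factor, than distances in trees. We do not determine the optimal leading constants.

\begin{remark}
Our method comes from the work of U.~Hafeez, P.~Marcus, K.~Ormsby, and A.~Osorno on equivariant operads \cite[\S3]{HMOO}. They describe saturated transfer systems on a grid by a three-out-of-four rule on squares, and show that a path of short relations forces a long one. They then compress the whole system to one integer for each row and each column, its \emph{compatible codes}. Such codes amount to a labeling scheme. The matrix of a chordal bipartite graph obeys a different three-out-of-four rule, for which one pair of codes is not enough. We show that each vertex of the graph gives rise to a pair of codes, and that each row and column can discard all but logarithmically many of them.
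\end{remark}

\subsection*{Organization}
Section~\ref{sec:background} collects definitions and the structure theorems that we quote. In Section~\ref{sec:codes} we express adjacency as a connectivity condition on the grid and extract the codes. Section~\ref{sec:adj} selects the codes to be stored, and proves the upper and lower bounds for adjacency labels. Section~\ref{sec:dist} treats distances.

\subsection*{Acknowledgments}
Several ingredients besides the codes are due to others. Lemma~\ref{leaders} is the principle behind E.~Cohen's least-element lists \cite{Coh}. Theorem~\ref{connect} is a bipartite relative of the path lemma for fill-in of Rose, Tarjan, and Lueker \cite{RTL}. Following largest neighbors to find shortest paths, as in Lemma~\ref{geodesic}, is a standard technique for these classes \cite{BDCV,Dra}. The coordinate in Lemma~\ref{theta} is modeled on the one used for proper interval graphs in \cite{GP}. The lower bound is Spinrad's \cite{Spi95}, and we include a proof for completeness.

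\section{Labeling schemes and $\Gamma$-free matrices}\label{sec:background}

\subsection{Labeling schemes}
Graphs are finite, simple, and unweighted. We write $d(u,v)$ for the distance between $u$ and $v$, which is $\infty$ if they lie in different components.

\begin{definition}
An \emph{adjacency labeling scheme} of length $L(n)$ for a class $\mathcal C$ consists of
\begin{itemize}
\item for each $n$-vertex graph in $\mathcal C$, an assignment of distinct binary strings of length at most $L(n)$ to its vertices, and
\item a \emph{decoder}, independent of the graph, which determines from the strings of two vertices whether they are adjacent.
\end{itemize}
In a \emph{distance labeling scheme}, the decoder determines $d(u,v)$.
\end{definition}

A distance labeling scheme is in particular an adjacency labeling scheme. We assume that every label begins with $n$ and an identifier for its vertex, which costs $O(\log n)$ bits. A \emph{word} is a string of $O(\log n)$ bits.

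\subsection{$\Gamma$-free matrices}
An \emph{ordered bipartite graph} $G=(X,Y,E)$ has a linear order on each of its sides $X$ and $Y$. We call the elements of $X$ \emph{rows} and those of $Y$ \emph{columns}, and we identify $E\subseteq X\times Y$ with a $0$--$1$ matrix. Two vertices are compared only when they lie on the same side.

\begin{definition}\label{gamma}
An ordered bipartite graph is \emph{$\Gamma$-free} if it satisfies the following rule:
\begin{itemize}
\item (three-out-of-four) if $x<x'$ and $y<y'$, and $xy$, $xy'$, $x'y$ are edges, then $x'y'$ is an edge.
\end{itemize}
It is \emph{doubly lexical} if, whenever $v<v'$ have different neighborhoods, the largest vertex adjacent to exactly one of them is adjacent to $v'$.
\end{definition}

The rule is symmetric in the two sides. It says that $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ is not a submatrix.

\begin{theorem}[\cite{AF,HKS,Lub}]\label{lubiw}
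Every $\Gamma$-free ordered bipartite graph is chordal bipartite. Conversely, the sides of a chordal bipartite graph can be ordered so that it is both doubly lexical and $\Gamma$-free.
\end{theorem}

A graph is \emph{strongly chordal} if it is chordal and every even cycle of length at least six has a chord joining two vertices at odd distance along the cycle. For any graph $G$, let $B(G)$ be the bipartite graph with a row $u'$ and a column $u''$ for each vertex $u$, in which $u'v''$ is an edge when $u=v$ or $uv$ is an edge of $G$.

\begin{theorem}[\cite{Far}]\label{farber}
A graph $G$ is strongly chordal if and only if $B(G)$ is chordal bipartite.
\end{theorem}

By these two theorems, question (1) of the introduction reduces to the following.

\begin{problem}\label{problem}
Assign $O(\log^2 n)$ bits to each row and column of a $\Gamma$-free matrix with $n$ rows and columns in all, so that each entry is determined by the bits of its row and its column.
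\end{problem}

\section{Codes for $\Gamma$-free matrices}\label{sec:codes}

We regard $X\times Y$ as a grid, with join
\[
(x,y)\vee(x',y')=(\max\{x,x'\},\max\{y,y'\}).
\]

\begin{notation}
Let $x$ and $y$ be vertices on opposite sides; either one may be the row. We write $G[x,y]$ for the subgraph induced by the vertices $x'\le x$ and the vertices $y'\le y$. We write $K(x,y)$ for the vertex set of the component of $G[x,y]$ containing $x$.
\end{notation}

For fixed $x$, the set $K(x,y)$ grows with $y$. If $x$ and $y$ are adjacent, then $K(x,y)=K(y,x)$.

\subsection{Characterizing $\Gamma$-free matrices}
Let $p_0,p_1,\dots,p_d$ be a path. An index $t$ with $0<t<d$ is an \emph{ascent} if $p_{t-1}<p_{t+1}$, and a \emph{descent} otherwise.

\begin{lemma}\label{unimodal}
In an induced path of a $\Gamma$-free graph, every ascent precedes every descent.
\end{lemma}

\begin{proof}
If not, some descent $t$ is immediately followed by an ascent $t+1$. Then $p_t<p_{t+2}$ and $p_{t+1}<p_{t-1}$. The pairs $p_tp_{t+1}$, $p_tp_{t-1}$, and $p_{t+2}p_{t+1}$ are edges, so three-out-of-four gives the chord $p_{t+2}p_{t-1}$.
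\end{proof}

\begin{theorem}\label{connect}
An ordered bipartite graph $G$ is $\Gamma$-free if and only if, for all $x$ and $y$ on opposite sides,
\[
xy\text{ is an edge}\quad\Longleftrightarrow\quad K(x,y)\cap K(y,x)\neq\varnothing.
\]
\end{theorem}

\begin{proof}
The right-hand condition says that $x$ and $y$ are connected in $G[x,y]$, and this certainly holds when they are adjacent.

Suppose that $G$ is $\Gamma$-free, and let $x=p_0,\dots,p_d=y$ be a shortest path in $G[x,y]$. It is an induced path of $G$, and $d$ is odd. Assume that $d\ge3$. Since $x$ and $y$ are the largest vertices of $G[x,y]$ on their sides, $p_2<p_0$ and $p_{d-2}<p_d$. Thus $1$ is a descent and $d-1$ is an ascent, contrary to Lemma~\ref{unimodal}. Hence $d=1$.

For the converse, the three edges in Definition~\ref{gamma} form a path from $x'$ to $y'$ in $G[x',y']$.
\end{proof}

\subsection{Coded relations}
The following relations can be labeled with one integer per vertex.

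\begin{definition}
For $R\subseteq X\times Y$ and a vertex $v$, let $c_R(v)$ be the least neighbor of $v$ in $R$, or $\infty$ if there is none. We call $c_R(v)$ the \emph{code} of $v$. The relation $R$ is \emph{coded} if
\[
R=\{(x,y)\mid y\ge c_R(x)\text{ and }x\ge c_R(y)\}.
\]
\end{definition}

\begin{lemma}\label{coded}
A relation which is closed under joins is coded.
\end{lemma}

\begin{proof}
Every element of $R$ satisfies both inequalities. Conversely, if $(x,y)$ satisfies them, then it is the join of $(x,c_R(x))$ and $(c_R(y),y)$, which belong to $R$.
\end{proof}

\begin{remark}
This is the encoding of \cite{HMOO} in another language. If a saturated cover of the grid has compatible codes $(a_i)$ and $(b_j)$, and we put $a_0=b_0=0$, then the points $(i,j)$ receiving no edge of the cover are those with $j\ge a_i$ and $i\ge b_j$. See \cite{KMO} for the correspondence between saturated transfer systems and join-closed sets.
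\end{remark}

The edge set of a $\Gamma$-free graph is usually not closed under joins. We repair this by asking the connection in Theorem~\ref{connect} to reach a fixed vertex.

\begin{prop}\label{Ew}
Let $G$ be $\Gamma$-free and let $w$ be a vertex. Then
\[
E_w=\{(x,y)\in E\mid w\in K(x,y)\}
\]
is closed under joins.
\end{prop}

\begin{proof}
The join of two comparable points is one of them. It therefore suffices to consider $(x,y')$ and $(x',y)$ in $E_w$ with $x'<x$ and $y'<y$. We have
\[
w\in K(x,y')\subseteq K(x,y)\qquad\text{and}\qquad w\in K(x',y)=K(y,x')\subseteq K(y,x).
\]
By Theorem~\ref{connect}, $xy$ is an edge. Hence $(x,y)\in E_w$.
\end{proof}

\begin{example}
Number rows from the top and columns from the left, and consider
\[
E=\begin{pmatrix}0&1&0\\1&0&1\\0&1&1\end{pmatrix},\qquad
E_{x_1}=\begin{pmatrix}0&1&0\\0&0&0\\0&1&1\end{pmatrix},\qquad
E_{x_2}=\begin{pmatrix}0&0&0\\1&0&1\\0&0&1\end{pmatrix}.
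\]
The matrix $E$ is $\Gamma$-free, but its codes wrongly predict a $1$ in the center. It is the union of the coded relations $E_{x_1}$ and $E_{x_2}$.
\end{example}

\section{Adjacency labels}\label{sec:adj}

A vertex may meet as many as $n$ of the relations $E_w$. In this section we show that $O(\log n)$ of its codes are enough, which solves Problem~\ref{problem}.

\subsection{Choosing the codes}
A \emph{ranking} of a finite set $V$ is a bijection $V\to\{1,\dots,|V|\}$. It is unrelated to the orders on rows and columns. The \emph{leader} of a nonempty subset of $V$ is its element of least rank.

\begin{lemma}\label{leaders}
Let $|V|\le n$, and suppose we are given at most $n$ chains of nonempty subsets of $V$, each ordered by inclusion. There is a ranking for which the members of each chain have at most $2\log(n+1)$ distinct leaders.
\end{lemma}

\begin{proof}
Choose the ranking uniformly at random. Fix a chain, and list the elements $z_1,\dots,z_k$ of its largest member so that every member is an initial segment. Call $i$ a \emph{record} if $z_i$ is the leader of $\{z_1,\dots,z_i\}$. The number of distinct leaders in the chain is at most the number $\rho$ of records.

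The relative ranks of $z_i$ within $\{z_1,\dots,z_i\}$ are independent and uniformly distributed. Hence the indices are records independently, with probabilities $1/i$, and
\[
\mathbb E[2^\rho]=\prod_{i=1}^k\Bigl(1+\frac1i\Bigr)=k+1\le n+1.
\]
For some ranking, the sum of $2^\rho$ over all the chains is thus at most $n(n+1)$. For that ranking, every $\rho$ is less than $2\log(n+1)$.
\end{proof}

\begin{theorem}\label{decomposition}
Let $G$ be a $\Gamma$-free graph with $n$ vertices. There are coded relations $R_w$, indexed by the vertices $w$, whose union is $E$, such that each vertex is incident with at most $2\log(n+1)$ of them.
\end{theorem}

\begin{proof}
For each vertex $v$, the sets $K(v,z)$ form a chain as $z$ runs over the opposite side. Apply Lemma~\ref{leaders} to these $n$ chains, and let $\Lambda(v)$ be the set of leaders in the chain of $v$. Put
\[
R_w=\{(x,y)\in E_w\mid w\in\Lambda(x)\text{ and }w\in\Lambda(y)\}.
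\]
This is the intersection of $E_w$ with a product of a set of rows and a set of columns. It is therefore closed under joins by Proposition~\ref{Ew}, and coded by Lemma~\ref{coded}. A vertex $v$ is incident with $R_w$ only if $w\in\Lambda(v)$.

Finally, let $(x,y)\in E$. The set $K(x,y)=K(y,x)$ belongs to the chain of $x$ and to the chain of $y$. If $w$ is its leader, then $(x,y)\in R_w$.
\end{proof}

\begin{theorem}\label{adjacency}
Chordal bipartite graphs have an adjacency labeling scheme of length $4\log^2 n+O(\log n)$. Strongly chordal graphs have one of length $8\log^2n+O(\log n)$.
\end{theorem}

\begin{proof}
Order a chordal bipartite graph as in Theorem~\ref{lubiw} and apply Theorem~\ref{decomposition}. The label of $v$ contains its side, its position on that side, and the pair $(w,c_{R_w}(v))$ for each $R_w$ incident with $v$. There are at most $2\log(n+1)$ pairs, each of $2\lceil\log n\rceil$ bits.

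The decoder reports an edge between a row $x$ and a column $y$ exactly when some $w$ occurs in both labels with $y\ge c_{R_w}(x)$ and $x\ge c_{R_w}(y)$. This is correct because the $R_w$ are coded and have union $E$.

If $G$ is strongly chordal, give $u$ the labels of $u'$ and $u''$ in $B(G)$, and use Theorem~\ref{farber}.
\end{proof}

\begin{remark}
By Theorem~\ref{connect}, $x$ and $y$ are adjacent exactly when $K(x,y)$ and $K(y,x)$ have the same leader. For fixed $x$, the leader of $K(x,y)$ is a step function of $y$ with $O(\log n)$ steps. Storing these steps in a fusion tree \cite{FW} gives labels of $O(\log^2n)$ bits that are decoded in constant time on a word RAM.
\end{remark}

\subsection{Lower bound}
Let $f(k)$ be the number of $\Gamma$-free $k\times k$ matrices. We estimate it by a recursion.

\begin{lemma}\label{block}
Let $A$ and $A'$ be $\Gamma$-free $k\times k$ matrices, let $P$ be a $k\times k$ permutation matrix, and let $J$ be the $k\times k$ matrix of ones. Then
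\[
\begin{pmatrix}P&A\\A'&J\end{pmatrix}
\]
is $\Gamma$-free. In particular, $f(2k)\ge k!\,f(k)^2$.
\end{lemma}

\begin{proof}
Consider a submatrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Its zero is not in $J$. If the zero is in $P$ or $A$, then both rows are in the upper half. The first column has two ones there, so it does not meet $P$. The submatrix thus lies in $A$, which is impossible. The case of $A'$ is symmetric.
\end{proof}

\begin{prop}[Spinrad]\label{lower}
Every adjacency labeling scheme for chordal bipartite graphs, or for strongly chordal graphs, has length at least $\frac18\log^2n-O(\log n)$.
\end{prop}

\begin{proof}
Put $g_j=2^{-j}\log f(2^j)$. Since $\log k!\ge k(\log k-2)$, Lemma~\ref{block} gives $g_{j+1}\ge g_j+\frac12(j-2)$. Hence $g_j\ge\frac14j^2-O(j)$.

Choose $k=2^j$ with $n/4<k\le n/2$. A $\Gamma$-free $k\times k$ matrix $A$ defines a chordal bipartite graph on $2k$ vertices. Joining all its columns into a clique gives a graph $G$ for which $B(G)$ has matrix $\left(\begin{smallmatrix}I&A\\A^{T}&J\end{smallmatrix}\right)$. By Lemma~\ref{block} and Theorems~\ref{lubiw} and~\ref{farber}, $G$ is strongly chordal.

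Pad either graph to $n$ vertices with isolated vertices. The labels of the $2k$ original vertices determine $A$, so $2k(L(n)+1)\ge\log f(k)=kg_j$.
\end{proof}

\begin{corollary}
For either class, the least order of a graph containing every $n$-vertex member as an induced subgraph is $2^{\Theta(\log^2n)}$.
\end{corollary}

\begin{proof}
Given a scheme, take all possible labels as vertices and let the decoder define the edges. Given such a universal graph, use the names of its vertices as labels.
\end{proof}

\section{Distance labels}\label{sec:dist}

To recover distances, we replace the row or column of a vertex by a staircase running through the grid. The components along a staircase still form a single chain, so Lemma~\ref{leaders} gives the same bound as before.

Until Theorem~\ref{distance}, $G$ is a connected, doubly lexical, $\Gamma$-free graph with at least two and at most $n$ vertices. Let $r$ be its largest row, and put $h(v)=d(v,r)$. Thus $h$ is even on rows and odd on columns. Let $\mu(v)$ be the largest neighbor of $v$, and write $v_k=\mu^k(v)$.

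The map $\mu$ is order preserving on each side. Indeed, if $v<v'$ and $\mu(v)>\mu(v')$, then $\mu(v)$ is the largest vertex adjacent to exactly one of $v$ and $v'$. It is adjacent to $v$, contrary to Definition~\ref{gamma}.

\subsection{Shortest paths}

\begin{lemma}\label{geodesic}
For distinct vertices $u$ and $v$, there are $k,l\ge0$ such that
\[
u_0,\dots,u_k,v_l,\dots,v_0
\]
is a shortest path from $u$ to $v$, and
\begin{enumerate}[(1)]
\item $u_{k-1}<v_l$ if $k\ge1$, and $v_{l-1}<u_k$ if $l\ge1$;
\item none of $u_0,\dots,u_{k-1},v_0,\dots,v_{l-1}$ is $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the shortest paths $u=p_0,\dots,p_d=v$, choose one for which the sum of the positions of its vertices on their sides is greatest. It is induced. By Lemma~\ref{unimodal}, its ascents are $1,\dots,k$ and its descents are $k+1,\dots,d-1$, for some $0\le k\le d-1$. Put $l=d-1-k$.

Let $t$ be an ascent. Then $p_{t-1}<p_{t+1}$, so $p_{t-1}\neq r$. If $p_t<\mu(p_{t-1})$, then three-out-of-four shows that $\mu(p_{t-1})$ is adjacent to $p_{t+1}$. Replacing $p_t$ by $\mu(p_{t-1})$ would give a shortest path with a greater sum. Hence $p_t=\mu(p_{t-1})$.

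Symmetrically, if $t$ is a descent, then $p_{t+1}\ne r$ and $p_t=\mu(p_{t+1})$. This gives the form of the path, and (2). The inequalities in (1) say that $k$ is an ascent and that $k+1$ is a descent.
\end{proof}

Apply the lemma with $u\neq r$ and $v=r$. By (2) we have $l=0$. Since $u_k$ is adjacent to the largest row, $\mu(u_k)=r$. It follows that $\mu(u)$ is the second vertex of a shortest path from $u$ to $r$, and so $h(\mu(u))=h(u)-1$.

Thus $\mu$ is the parent map of a spanning tree with root $r$ and depth function $h$. Traverse this tree depth first, visiting the children of each vertex in increasing order. Let $\pi(v)\in\{0,\dots,n-1\}$ be the preorder number of $v$, and set
\[
\theta(v)=\pi(v)-n\,h(v).
\]
This integer lets us compare ancestors without storing them.

\begin{lemma}\label{theta}
Let $0\le k\le h(u)$ and $0\le l\le h(v)$.
\begin{enumerate}[(1)]
\item If $u_k$ and $v_l$ are on the same side and $u_k<v_l$, then $\theta(u)+kn<\theta(v)+ln$.
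\item If $u_k$ and $z$ are on the same side, then $u_k\ge z$ if and only if $\theta(u)+kn\ge\theta(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $z<z'$, and let $j=h(z)$. Then $r=\mu^j(z)\le\mu^j(z')$, so $\mu^j(z')=r$ and $h(z')\le h(z)$. If the depths are equal, then the whole subtree at $z$ is visited before the subtree at $z'$. This follows by induction on the depth, since either $z$ and $z'$ are siblings or $\mu(z)<\mu(z')$.

Now $\theta(u)+kn=\pi(u)-n\,h(u_k)$, and similarly for $v$. If $u_k<v_l$, the previous paragraph shows that either $h(u_k)>h(v_l)$, or these depths agree and $\pi(u)<\pi(v)$. Either alternative gives (1).

When $u_k\ne z$, statement (2) follows from (1), applied in one order or the other. When $u_k=z$, the vertex $u$ lies in the subtree at $z$. Then $\pi(u)\ge\pi(z)$, and both conditions hold.
\end{proof}

\subsection{Codes along a staircase}

\begin{construction}\label{staircase}
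The \emph{staircase} of a vertex $u$ is the set of pairs $(a,y)$ such that $0\le a\le h(u)$, the vertex $y$ is on the side opposite to $u_a$, and
\[
u_{a-1}\le y\le\mu(u_a).
\]
The first inequality is omitted when $a=0$. Order these pairs lexicographically.

The sets $K(u_a,y)$ increase along the staircase. This is clear while $a$ is fixed. For $a<h(u)$, the last pair with first entry $a$ is $(a,u_{a+1})$, and the next pair is $(a+1,u_a)$. These give the same set because $u_a$ and $u_{a+1}$ are adjacent.

We thus have one chain for each vertex. Rank the vertices by applying Lemma~\ref{leaders} to these chains. The label of $u$ contains $h(u)$, $\theta(u)$, and an \emph{entry}
\[
(w,a,\theta(y))
\]
for each leader $w$ in the chain of $u$. Here $(a,y)$ is the first pair of the staircase with $w\in K(u_a,y)$.
\end{construction}

We next describe the test which the decoder performs. It involves only the data in the two labels.

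\begin{definition}\label{certified}
Let $u\ne v$. Let $0\le k\le h(u)$ and $0\le l\le h(v)$, with $h(u)-k$ and $h(v)-l$ of opposite parity. The pair $(k,l)$ is \emph{certified} if, for some $w$, there are entries $(w,a,\theta(y))$ in the label of $u$ and $(w,b,\theta(x))$ in the label of $v$ satisfying both of the following:
\begin{enumerate}[(i)]
\item either $k=a$ and $\theta(v)+ln\ge\theta(y)$, or $k>a$ and $\theta(v)+ln>\theta(u)+(k-1)n$;
\item either $l=b$ and $\theta(u)+kn\ge\theta(x)$, or $l>b$ and $\theta(u)+kn>\theta(v)+(l-1)n$.
\end{enumerate}
\end{definition}

\begin{prop}\label{formula}
For $u\neq v$,
\[
d(u,v)=1+\min\{k+l\mid(k,l)\text{ is certified}\}.
\]
\end{prop}

\begin{proof}
Suppose $(k,l)$ is certified. The parity condition puts $u_k$ and $v_l$ on opposite sides. In the first case of (i), Lemma~\ref{theta}(2) gives $v_l\ge y$, so
\[
w\in K(u_k,y)\subseteq K(u_k,v_l).
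\]
In the second case, Lemma~\ref{theta}(1) gives $v_l\ge u_{k-1}$. The pair $(k,u_{k-1})$ comes after $(a,y)$ on the staircase of $u$, so
\[
w\in K(u_a,y)\subseteq K(u_k,u_{k-1})\subseteq K(u_k,v_l).
\]
In the same way, (ii) gives $w\in K(v_l,u_k)$. By Theorem~\ref{connect}, $u_k$ and $v_l$ are adjacent. Hence $d(u,v)\le k+l+1$.

For the reverse inequality, take $k$ and $l$ from Lemma~\ref{geodesic}, so that $d(u,v)=k+l+1$. Part (2) of that lemma gives $k\le h(u)$ and $l\le h(v)$. The vertices $u_k$ and $v_l$ are adjacent, so the parity condition holds and $v_l\le\mu(u_k)$. Together with part (1), this shows that $(k,v_l)$ is on the staircase of $u$. Likewise $(l,u_k)$ is on the staircase of $v$.

The set $K(u_k,v_l)=K(v_l,u_k)$ therefore belongs to both chains, and its leader $w$ has an entry in both labels. Let $(w,a,\theta(y))$ be its entry for $u$. Then $(a,y)\le(k,v_l)$ lexicographically. If $a=k$, then $y\le v_l$, and (i) follows from Lemma~\ref{theta}(2). If $a<k$, then $k\ge1$ and $u_{k-1}<v_l$, and (i) follows from Lemma~\ref{theta}(1). Condition (ii) is symmetric, so $(k,l)$ is certified.
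\end{proof}

\begin{theorem}\label{distance}
Chordal bipartite graphs have a distance labeling scheme of length $8\log^2n+O(\log n)$, whose decoder uses $O(\log n)$ word operations. Every distance labeling scheme for this class has length $\Omega(\log^2n)$.
\end{theorem}

\begin{proof}
Include in each label an identifier for the component of its vertex. This handles isolated vertices and pairs in different components. Order each remaining component as in Theorem~\ref{lubiw} and apply Construction~\ref{staircase}. Proposition~\ref{formula} shows that the labels determine all distances.

A label has at most $2\log(n+1)$ entries. The fields $w$ and $a$ need $\lceil\log n\rceil$ bits each, and $\theta(y)$ takes one of at most $n^2$ values. This gives the stated length.

For the running time, store the entries sorted by $w$, so that a single merge finds all $w$ common to two labels. Fix one such $w$, and consider the least value of $k+l$ that it certifies.
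\begin{itemize}
\item If $k=a$, then each combination of cases in Definition~\ref{certified} confines $l$ to an interval and a parity class. The situation for $l=b$ is symmetric.
\item If $k>a$ and $l>b$, then (i) and (ii) say that $|\theta(v)-\theta(u)+(l-k)n|<n$. With the parity condition, this leaves at most one value of $l-k$, and $k$ is then confined to an interval.
\end{itemize}
In each case the least solution is found with a bounded number of arithmetic operations.

The lower bound follows from Proposition~\ref{lower}.
\end{proof}

\begin{corollary}\label{strong distance}
The optimal length of a distance labeling scheme for strongly chordal graphs is $\Theta(\log^2n)$, and it is attained with a decoder using $O(\log n)$ word operations.
\end{corollary}

\begin{proof}
A path in $G$ from $u$ to $v$ lifts to a path of the same length in $B(G)$, from $u'$ to one of $v'$ and $v''$. Conversely, a path in $B(G)$ projects to a walk in $G$ which is no longer, once repeated consecutive vertices are removed. Hence
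\[
d_G(u,v)=\min\{d_{B(G)}(u',v'),\,d_{B(G)}(u',v'')\}.
\]
By Theorem~\ref{farber}, we may give $u$ the labels that Theorem~\ref{distance} assigns to $u'$ and $u''$. Proposition~\ref{lower} supplies the lower bound.
\end{proof}

\end{document}
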